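\documentclass[oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
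\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Every singularity occurs in the moduli of quantum projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of quantum projective spaces satisfy Murphy's law in the sense of Vakil. Every singularity of finite type over $\bZ$ occurs on them, at a noetherian, Koszul, Calabi--Yau domain that deforms a polynomial ring. In characteristic zero, the same holds for the spaces of Poisson structures on projective space. We also show that at least $n^{(2-o(1))n}$ irreducible components pass through the polynomial ring in $n$ variables. The method is to twist a multigraded algebra by a generic cocycle, which removes every deformation that fails to respect the grading.
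\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classifying quantum projective spaces}
By a \emph{quantum polynomial ring} we mean a Koszul, Artin--Schelter regular algebra with Hilbert series $(1-t)^{-n}$. Such an algebra is the homogeneous coordinate ring of a ``quantum $\bP^{n-1}$''. Its relations define a point of the scheme $\cQ_n$ of quadratic algebras on $n$ generators whose components of degrees two and three have the same ranks as those of the polynomial ring. The classification problem asks for the irreducible components of $\cQ_n$ through such points, and for the way they meet.

The answer is known for $n\le 3$ \cite{AS,ATV}. For $n=4$, the Calabi--Yau deformations of the polynomial ring form six families \cite{Pym}; see \cite{Four} for recent progress on the other regular algebras. For general $n$, there are the elliptic algebras of Feigin and Odesskii \cite{FO}, and the families found by Matviichuk, Pym and Schedler \cite{MPS}. The latter authors start from a $q$-symmetric algebra
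\[
\sfA_q=\bC\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i),
\]
where $q$ is the entrywise exponential of a generic normalized alternating matrix of corank one. They prove that its non-toric infinitesimal deformations are jointly unobstructed, and they encode these deformations in finite diagrams. This yields at least $40$ components for $n=5$.

These results suggest that the components might always be described by combinatorial data and a few explicit parameters. We show that this is not so: the local geometry of the schemes $\cQ_n$ is as complicated as that of an arbitrary system of polynomial equations.

\subsection{Main result}
Following Vakil \cite{Vakil}, a \emph{singularity type} is an equivalence class of pointed schemes, for the relation generated by smooth pointed morphisms.

\begin{theoremAlph}[see Theorem \ref{thm:main}]\label{thm:A}
Every singularity type of finite type over $\bZ$ occurs on some $\cQ_n$, at a Calabi--Yau quantum polynomial ring $\sfA$ that degenerates to a $q$-symmetric algebra and to the polynomial ring. Moreover, every geometric point in a Zariski neighbourhood of $\sfA$ is a quantum polynomial ring and a noetherian domain.
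\end{theoremAlph}

By the last sentence, these singularities lie on the moduli space of regular algebras itself, away from any degenerate algebras. Here are some special cases.
\begin{itemize}
\item There are components of quantum projective spaces that are everywhere non-reduced, and deformation spaces whose first obstruction has arbitrarily high order.
\item There are Calabi--Yau quantum polynomial rings with arbitrarily many branches of deformations, of different dimensions.
\item For every prime $p$ and every $e\ge1$, there is a quantum polynomial ring in characteristic $p$ that lifts modulo $p^e$ but not modulo $p^{e+1}$.
\end{itemize}
In particular, the unobstructedness theorem of \cite{MPS} has no analogue for deformations of arbitrary $q$-symmetric algebras.

\subsection{Twisting}
It is easy to write arbitrary equations into the relations of a quadratic algebra. The difficulty is that the algebra then has many other deformations, which must all be controlled. We remove most of them at once.

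Let $\sfB$ be graded by a lattice $\Gamma$. An alternating bicharacter $\chi$ of $\Gamma$ gives a twisted algebra $\sfB^\chi$, whose \emph{graded} deformations are the same as those of $\sfB$.

\begin{theoremAlph}[see Theorem \ref{thm:twist}]\label{thm:B}
Let $\sfB\in\cQ_n$ be a $\Gamma$-graded algebra that degenerates to the polynomial ring under rescaling of its generators. If $\chi$ is non-resonant, then every deformation of $\sfB^\chi$ is, after a linear change of generators, the twist of a $\Gamma$-graded deformation of $\sfB$.
\end{theoremAlph}

Non-resonance (Definition \ref{def:nonres}) is an explicit open condition, and it can be satisfied whenever $\Gamma$ has rank at least five. We apply the theorem to an algebra built from a configuration of points and lines in the plane. We show that its graded deformations come from twisting and from moving the configuration, and from nothing else. Theorem \ref{thm:A} then follows from Mn\"ev's universality theorem.

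\subsection{An example}
Start with the Fano configuration of seven points and seven lines. Add two general points on each line, and five general points in the plane. The construction of Section \ref{sec:config} produces a Calabi--Yau quantum polynomial ring on $249$ generators in characteristic two. The Fano configuration can only be realized over rings in which $2=0$. Hence this quantum $\bP^{248}$ does not lift modulo $4$, and a fortiori it does not lift to characteristic zero.

\subsection{The number of components}
Twisting also turns different gradings into different components.

\begin{theoremAlph}[see Theorem \ref{thm:count}]\label{thm:C}
Over $\bC$, at least $n^{(2-o(1))n}$ irreducible components of $\cQ_n$ contain the polynomial ring.
\end{theoremAlph}

\subsection{Poisson structures}
The semiclassical counterpart of our problem is the classification of Poisson structures on $\bP^{n-1}$, and it has the same answer.

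\begin{theoremAlph}[see Theorem \ref{thm:poisson}]\label{thm:D}
Every singularity type of finite type over $\bQ$ occurs on the scheme of Poisson structures on some projective space.
\end{theoremAlph}

\subsection{Related work and scope}
The formulation of Theorem \ref{thm:A}, and the strategy of reducing to incidence schemes, are due to Vakil \cite{Vakil}. The encoding of incidences by multigraded linear algebra is close to Payne's treatment of toric vector bundles \cite{Payne}. Passing from a graded moduli problem to an ungraded one is also the central step in Jelisiejew's work on Hilbert schemes \cite{Jel}, where it is done by other means. Cocycle twists go back at least to \cite{AST}. Our proof of Theorem \ref{thm:B} combines the calculation of Hochschild weights in \cite{MPS} with a slice argument of Luna's type. To our knowledge, no universality theorem was previously known for regular algebras or for Poisson structures on projective space.

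Our results are negative ones for the general classification problem. They say nothing about a fixed small dimension such as $n=5$. The Poisson structures that we use are far from log symplectic, so a classification of the log symplectic components remains possible, and we do not provide one.

\section{The scheme of quadratic algebras}

\subsection{The moduli scheme}
Throughout, $K$ is an algebraically closed field, of any characteristic unless stated otherwise. Let $V$ be the free $\bZ$-module on $x_1,\dots,x_n$. For a commutative ring $C$, let $\cQ(C)=\cQ_n(C)$ be the set of submodules $R\subset V_C\otimes V_C$ for which the algebra $\sfA=\mathsf T(V_C)/(R)$ has $\sfA_2$ and $\sfA_3$ projective, of ranks $\binom{n+1}2$ and $\binom{n+2}3$. This defines a $\GL_n$-stable, locally closed subscheme of a Grassmannian $\mathrm{Gr}$ over $\bZ$.

Near the polynomial ring, $\cQ$ is the scheme considered by Kontsevich \cite[\S2.3]{Kon}. By a theorem of Drinfeld, its formal neighbourhood at a Koszul algebra parametrizes the flat graded deformations with fixed generators; see \cite{Dr} and \cite[Chapter 6]{PP}.

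\subsection{Coordinates}
Call a word in the $x_i$ \emph{ordered} if its indices weakly increase, and identify $S^dV$ with the span of the ordered words of length $d$. Let $\cB$ be the affine space $\Hom(\wedge^2V,S^2V)$ of quadratic bivectors. To $\xi\in\cB$ we associate the relations
\begin{equation}\label{eq:chart}
r(x,y)=xy-yx-\xi(x,y),\qquad x,y\in V.
\end{equation}
This identifies $\cB$ with a standard open chart of $\mathrm{Gr}$, whose origin is the polynomial ring. The diagonal torus $\bD\subset\GL_n$ acts linearly on $\cB$. Extending $\xi$ to a biderivation of $S(V)$, we set
\[
\Jac(\xi)(x,y,z)=\sum_{\mathrm{cyc}}\xi(x,\xi(y,z)).
\]

\begin{lemma}\label{lm:F}
There are a $\bD$-invariant polynomial $\delta$ on $\cB$ with $\delta(0)=1$, and a $\bD$-equivariant morphism $F$ from $\cB_\delta=\{\delta\ne0\}$ to $\Hom(\wedge^3V,S^3V)$, with the following properties.
\begin{enumerate}
\item The scheme $\cQ\cap\cB_\delta$ is the zero scheme of $F$.
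\item We have $F(\xi)=-\Jac(\xi)+O(\xi^3)$.
\item If $\xi$ vanishes on all pairs from $x_i,x_j,x_k$, then $F(\xi)(x_i,x_j,x_k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cubic relations $r(x_i,x_j)x_k$ with $i>j$, together with $x_ir(x_j,x_k)$ with $i\le j$ and $j>k$. There is exactly one for each word $x_ix_jx_k$ that is not ordered. Let $\delta$ be the determinant of the square matrix of their coefficients on these words. It is $\bD$-invariant, and at $\xi=0$ the matrix is unitriangular.

Where $\delta$ is invertible, the quotient of $V^{\otimes3}$ by these relations is free on the ordered words. For $i>j>k$, let $F(\xi)(x_i,x_j,x_k)$ be the class of the remaining relation $x_ir(x_j,x_k)$ in this quotient. Then $\sfA_3$ is the cokernel of $F(\xi)$, which proves (1).

The Jacobi identity in the free algebra gives
\[
\sum_{\mathrm{cyc}}[x_i,r(x_j,x_k)]=-\sum_{\mathrm{cyc}}[x_i,\xi(x_j,x_k)].
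\]
The class of the left side is $F(\xi)(x_i,x_j,x_k)$, which proves (3). On the right side, apply the Leibniz rule and \eqref{eq:chart}. Since the class of a word is its commutative image modulo $O(\xi)$, we obtain $F=-\Jac(\xi)+O(\xi^3)+O(\xi)F$. This proves (2).
\end{proof}

\subsection{Tangent spaces at $q$-symmetric algebras}
A $q$-symmetric algebra $\sfA=\sfA_q$ over $K$ is a $\bD$-fixed point of $\cQ$. The part of internal degree zero of the Koszul complex for its Hochschild cohomology contains the terms
\begin{equation}\label{eq:koszul}
\End(V_K)\longrightarrow\Hom(R,\sfA_2)\longrightarrow\Hom\big((R\otimes V)\cap(V\otimes R),\sfA_3\big).
\end{equation}
The kernel of the second map is the tangent space to $\cQ_K$, and the first map is the derivative of the action of $\GL_n$ \cite[Chapter 6]{PP}.

\begin{lemma}[{\cite[Lemma 2.5]{MPS}}]\label{lm:weights}
Let $\mathbf w\in\bZ^n$ be a weight of $\bD$. If there is an index $h$ with $w_h\ge0$ and $\prod_jq_{hj}^{w_j}\ne1$, then \eqref{eq:koszul} is exact in weight $\mathbf w$.
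\end{lemma}

The proof in \cite{MPS} identifies the weight $\mathbf w$ part of the full complex with the Koszul complex on the scalars $1-\prod_jq_{hj}^{w_j}$, where $w_h\geq 0$. It is therefore valid in every characteristic.

\section{Generic twists}

\subsection{Gradings and twisting}
By a \emph{grading} we mean a lattice $\Gamma$ generated by elements $|x_1|,\dots,|x_n|$, such that some homomorphism $\Gamma\to\bZ$ sends each $|x_i|$ to $1$. It defines a subtorus $T=\Hom(\Gamma,\Gm)$ of $\bD$. The fixed scheme $\cQ^T$ parametrizes the $\Gamma$-graded algebras in $\cQ$, and $\cB^T$ is the space of bivectors of degree zero.

Let $\bT=\Hom(\wedge^2\Gamma,\Gm)$, and fix an ordered basis $(\gamma_i)$ of $\Gamma$. For $\chi\in\bT$, let $\tilde\chi$ be the bicharacter whose value on $(\gamma_i,\gamma_j)$ is $\chi(\gamma_i,\gamma_j)$ if $i>j$, and $1$ otherwise. The \emph{twist} $\sfB^\chi$ of a $\Gamma$-graded algebra $\sfB$ has the product
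\[
b*b'=\tilde\chi(|b|,|b'|)\,bb'.
\]
This defines actions of $\bT$ on $\cQ^T$ and on $\cB^T$, which commute with $\bD$. The twist of the polynomial ring is $\sfA_q$ with $q_{ij}=\chi(|x_i|,|x_j|)$.

Twisting multiplies each word by a unit. Hence it preserves $\delta$, and it multiplies each matrix entry of $F$ by a unit.

\begin{definition}\label{def:nonres}
A bicharacter $\chi\in\bT(K)$ is \emph{non-resonant} if, whenever $i\ne j$ and
\[
\gamma=|x_k|+|x_l|-|x_i|-|x_j|\neq0,
\]
there is an index $h\notin\{i,j\}$ with $\chi(|x_h|,\gamma)\ne1$. It is \emph{normalized} if $\chi(\sigma,-)=1$, where $\sigma=\sum_i|x_i|$.
\end{definition}

\begin{lemma}\label{lm:exist}
If $\Gamma$ has rank at least five, there is a normalized non-resonant $\chi\in\bT(K)$.
\end{lemma}

\begin{proof}
Let $\bar\Gamma$ be the largest torsion-free quotient of $\Gamma/\bZ\sigma$. Every point of the subtorus $\Hom(\wedge^2\bar\Gamma,\Gm)$ of $\bT$ is normalized. Take $i,j,\gamma$ as in the definition. The homomorphism $\Gamma\to\bZ$ sends $\gamma$ to $0$ and $\sigma$ to $n$, so $\gamma$ and $\sigma$ are linearly independent. The degrees $|x_h|$ with $h\ne i,j$ span a space of dimension at least three, so one of them lies outside the span of $\gamma$ and $\sigma$. Then $|x_h|\wedge\gamma$ is a nontrivial character of the subtorus. It remains to avoid the kernels of finitely many such characters.
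\end{proof}

\subsection{Deformations of a twist}

\begin{theorem}\label{thm:twist}
Let $\chi\in\bT(K)$ be non-resonant, and let $\sfB\in\cQ^T(K)$ be an algebra whose $\bD$-orbit has the polynomial ring in its closure. Then the action map
\[
\GL_n\times\cQ^T\longrightarrow\cQ
\]
is smooth at $(1,\sfB^\chi)$.
\end{theorem}

\begin{proof}
The smooth locus is open, and it is stable under the action $d\cdot(g,\sfA)=(dgd^{-1},d\cdot\sfA)$ of $\bD$. The closure of the orbit of $\sfB^\chi$ contains $\sfA_q$, where $q_{ij}=\chi(|x_i|,|x_j|)$. It therefore suffices to prove smoothness at $(1,\sfA_q)$.

The tangent space to $\mathrm{Gr}_K$ at $\sfA_q$ is graded by $\Gamma$. Let $O$ be the part of nonzero degree in the image of $\End(V_K)$. By non-resonance and Lemma \ref{lm:weights}, every tangent vector to $\cQ_K$ of nonzero degree lies in $O$.

Choose monomial coordinates on $\cB$, of nonzero degrees, that restrict to a basis of $O^*$. Let $\Sigma\subset\cB$ be their common zero scheme. It is $T$-stable and contains $\cB^T$. The map $\GL_n\times\Sigma\to\mathrm{Gr}$ is smooth at $(1,\sfA_q)$, because both sides are smooth over $\bZ$ and the map is surjective on the tangent spaces of the fibres. Since $\cQ$ is $\GL_n$-stable, base change shows that
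\[
\GL_n\times(\Sigma\cap\cQ)\longrightarrow\cQ
\]
is smooth at the same point.

It remains to show that $\Sigma\cap\cQ=\cQ^T$ near $\sfA_q$. Let $N$ be the coordinate ring of the affine scheme $\Sigma\cap\cQ\cap\cB_\delta$. It is $\Gamma$-graded, and the fixed scheme is defined by the ideal $\mathfrak a$ generated by the homogeneous elements of nonzero degree. The projection of $N$ onto its part of nonzero degree induces a derivation $N\to\mathfrak a/\mathfrak a^2$. This derivation identifies $\mathfrak a/\mathfrak a^2$ with the part of nonzero degree in $\Omega_{N/\bZ}\otimes N/\mathfrak a$. By the choice of $\Sigma$, the scheme $(\Sigma\cap\cQ)_K$ has no tangent vectors of nonzero degree at $\sfA_q$. Hence $\mathfrak a\otimes_NK=0$, and Nakayama's lemma gives $\mathfrak a=0$ near $\sfA_q$.
\end{proof}

Although we shall not need it, this determines all deformations of the corresponding $q$-symmetric algebras, with no condition on the corank or on the parity of $n$.

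\begin{corollary}
Let $K=\bC$ and $q_{ij}=\chi(|x_i|,|x_j|)$, with $\chi$ non-resonant. Up to formally smooth factors, the formal neighbourhood of $\sfA_q$ in $\cQ_\bC$ is the formal neighbourhood of the origin in the quadratic cone $\{\xi\in\cB^T\mid\Jac(\xi)=0\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:twist} and untwisting, we may replace $(\cQ,\sfA_q)$ with $\cQ^T$ at the polynomial ring. Kontsevich \cite[\S2.3]{Kon} constructs a $\GL_n$-equivariant isomorphism from the formal neighbourhood of the origin in $\{\Jac=0\}$ to that of the polynomial ring in $\cQ_\bC$. Now take $T$-fixed subschemes.
\end{proof}

\section{Algebras from configurations of points and lines}\label{sec:config}

\subsection{Incidence schemes}
Let $P$ and $L$ be finite sets, and let $I\subset P\times L$. The \emph{incidence scheme} $\cI$ is the locally closed subscheme of $(\bP^2)^P\times(\check\bP^2)^L$ on which the point $p$ lies on the line $\ell$ for $(p,\ell)\in I$, and is disjoint from it otherwise. We use the scheme-theoretic form of Mn\"ev's theorem.

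\begin{theorem}[{\cite[Theorem 3.1]{Vakil}, \cite{LV}; see also \cite{Laf}}]\label{thm:mnev}
Every singularity type of finite type over $\bZ$ occurs on some incidence scheme, at a configuration whose lines are pairwise distinct.
\end{theorem}

In these references four of the points are normalized to be the standard frame, which changes $\cI$ locally by a smooth factor $\mathsf{PGL}_3$.

\begin{definition}
A configuration in $\cI(K)$ is \emph{rich} if the following conditions hold:
\begin{enumerate}
\item[(a)] five of its points are in general position and lie on none of its lines;
\item[(b)] each of its lines contains two of its points that lie on no other line;
\item[(c)] each of its points lies off at least one of its lines.
\end{enumerate}
\end{definition}

Adding a general line, a general point, or a general point on a given line replaces $\cI$ by an open subset of a projective bundle over it. This does not change the singularity type. By adding two general lines and then enough points, we may therefore assume that the configuration in Theorem \ref{thm:mnev} is rich.

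\subsection{The generators}
Put $S=P\sqcup L$, $P^+=P\sqcup\{0\}$ and $L^+=L\sqcup\{0\}$. Consider the free module
\[
M=\bigoplus_{p\in P^+,\ \ell\in L^+}M_{p\ell},\qquad
M_{p\ell}=\begin{cases}W=\bZ^3&(p,\ell)=(0,0),\\ 0&(p,\ell)\in I,\\ \bZ m_{p\ell}&\text{otherwise.}\end{cases}
\]
We picture $M$ as a matrix with a hole at each incidence, and write $R_p=\bigoplus_\ell M_{p\ell}$ for its rows. For $s\in S$, let $\Pi_s$ be the projection onto row $s$ if $s\in P$, and onto column $s$ if $s\in L$.

Let $V$ be the direct sum of $M$ and the free module on further generators $a_s,t_s$ for $s\in S$. Order the generators so that the $t_s$ come first, then the basis of $M$, and then the $a_s$. Let $\Gamma$ be the lattice with basis $\mu,\alpha_s,\tau_s$, where $s\in S$. Setting $\epsilon_s=\alpha_s-\tau_s$ and $\epsilon_0=0$, we grade $V$ by
\[
|a_s|=\alpha_s,\qquad|t_s|=\tau_s,\qquad|M_{p\ell}|=\mu-\epsilon_p+\epsilon_\ell.
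\]

\subsection{The relations}
Let $\cN$ be the affine space of tuples $\phi=(\phi_s)_{s\in S}$, where $\phi_s\in\End(M)$ has degree $\epsilon_s$. Thus $\phi_p$ maps row $p$ to row $0$ and kills the other rows, while $\phi_\ell$ maps column $0$ to column $\ell$ and kills the other columns. Explicitly,
\begin{align*}
\phi_p(m_{p0})&=v_p,&\phi_p(m_{p\ell})&=c_{p\ell}\,m_{0\ell},\\
\phi_\ell(w)&=f_\ell(w)\,m_{0\ell},&\phi_\ell(m_{p0})&=c'_{p\ell}\,m_{p\ell}.
\end{align*}
Here $w,v_p\in W$ and $f_\ell\in W^*$, and the scalars $c_{p\ell},c'_{p\ell}$ are present only for $(p,\ell)\notin I$.

Let $\cM\subset\cN$ be the subscheme where the $\phi_s$ commute. The only commutators that do not vanish for degree reasons are the $[\phi_p,\phi_\ell](m_{p0})$. Hence $\cM$ is defined by
\[
f_\ell(v_p)=\begin{cases}0&(p,\ell)\in I,\\ c_{p\ell}c'_{p\ell}&(p,\ell)\notin I.\end{cases}
\]
Let $\cM^\circ\subset\cM$ be the open set where all $v_p$, $f_\ell$, $c_{p\ell}$ and $c'_{p\ell}$ are nonzero. The map
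\begin{equation}\label{eq:torsor}
\cM^\circ\longrightarrow\cI,\qquad\phi\mapsto([v_p],[f_\ell])
\end{equation}
is a torus bundle, so it is smooth and surjective.

For $\phi\in\cN$, define $\pi_\phi\in\cB^T$ by
\[
\pi_\phi(a_s,m)=t_s\,\phi_s(m),\qquad m\in M,
\]
and by zero on all other pairs of generators. The corresponding algebra $\sfB_\phi$ has the relations $[a_s,m]=t_s\phi_s(m)$, and all other pairs of generators commute. Let $\rho:\Gm\to\bD$ rescale all the $t_s$. Then $\rho(u)\pi_\phi=u\pi_\phi$, and in particular $\delta(\pi_\phi)=1$.

Let $\cE\subset\Hom(\wedge^3V,S^3V)$ be the span of the matrix entries that take a triple $(a_s,a_{s'},m)$ to $t_st_{s'}M$.

\begin{lemma}\label{lm:family}
For $\phi\in\cN$, we have $F(\pi_\phi)=-\Jac(\pi_\phi)\in\cE$. This element vanishes if and only if $\phi\in\cM$.
\end{lemma}

\begin{proof}
By $\bD$-equivariance, a term of order $d$ in $\phi$ in $F(\pi_\phi)$ must have at least $d$ letters $a_s$ among its three inputs. The value on three such letters is zero by Lemma \ref{lm:F}(3). So only the quadratic term $-\Jac(\pi_\phi)$ remains. It vanishes on all triples except for
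\[
\Jac(\pi_\phi)(a_s,a_{s'},m)=t_st_{s'}[\phi_s,\phi_{s'}](m).\qedhere
\]
\end{proof}

\subsection{Homological properties}

\begin{lemma}\label{lm:regular}
For $\phi\in\cM(K)$ and $\chi\in\bT(K)$, the algebra $\sfB_\phi^\chi$ is a quantum polynomial ring and a noetherian domain. It is Calabi--Yau if $\chi$ is normalized.
\end{lemma}

\begin{proof}
The algebra $\sfB_\phi$ is obtained from the polynomial ring on $M$ and the $t_s$ by adjoining the commuting derivations $t_s\phi_s$. Its twist is therefore a graded iterated Ore extension of $K$ in the $n$ generators. Such an algebra is a noetherian domain with Hilbert series $(1-t)^{-n}$. It is Artin--Schelter regular \cite{AST}, and it is Koszul because the ordered words form a PBW basis \cite[Chapter 4]{PP}.

The algebra is twisted Calabi--Yau, and it is Calabi--Yau when its Nakayama automorphism $\nu$ is trivial \cite{RRZ}. Consider the family $\sfB^\chi_{u\phi}$ for $u\in K$. The automorphism $\nu_u$ is determined by the Frobenius form on the Koszul dual, so it depends algebraically on $u$. It preserves the $\Gamma$-grading. Since $\rho(u)$ is scalar on each graded piece of $V$, we get $\nu_u=\rho(u)\nu_1\rho(u)^{-1}=\nu_1$ for $u\ne0$. Hence $\nu_1=\nu_0$. But $\sfB_0^\chi$ is a $q$-symmetric algebra with $\prod_jq_{ij}=1$ for all $i$, so $\nu_0$ is trivial \cite[Example 5.5]{RRZ}.
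\end{proof}

\section{Deformations of the configuration algebras}

In this section, $\phi\in\cM^\circ(K)$ lies over a rich configuration. We write $\pi=\pi_\phi$ and extend scalars to $K$ when discussing tangent vectors.

\subsection{The linearized Jacobi identity}
The derivative of $\Jac$ at $\pi$ is the map $J$ given by
\[
J(\xi)(x,y,z)=\sum_{\mathrm{cyc}}\Big(\pi(x,\xi(y,z))+\xi(x,\pi(y,z))\Big).
\]
For $\omega\in\Hom(\wedge^2\Gamma,K)$, define $\xi_\omega(x,y)=\omega(|x|,|y|)\,xy$ on homogeneous $x,y$. Since $\pi$ has degree zero, we have $J(\xi_\omega)=0$. By Lemma \ref{lm:family}, we also have $J(\pi_\psi)\in\cE$ for all $\psi\in\cN$. The next statement is the converse, and is the main calculation in the paper.

\begin{proposition}\label{prop:linear}
If $\xi\in\cB^T(K)$ and $J(\xi)\in\cE$, then $\xi=\xi_\omega+\pi_\psi$ for some $\omega$ and $\psi$.
\end{proposition}

The proof is elementary, and we give it in Section \ref{sec:linear}.

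\subsection{The graded deformation space}

\begin{proposition}\label{prop:graded}
The map $\bT\times\cM\to\cQ^T$, $(\chi,\psi)\mapsto\sfB_\psi^\chi$, is \'etale at $(\chi,\phi)$ for every $\chi\in\bT(K)$.
\end{proposition}

\begin{proof}
By $\bT$-equivariance we may take $\chi=1$. Consider the map
\[
\iota:\bT\times\cN\longrightarrow\cB^T,\qquad(\chi,\psi)\mapsto\pi_\psi^\chi.
\]
The generators $a_s$ and $t_s$, together with one basis vector of $W$, have degrees forming a basis of $\Gamma$. So $\chi$ can be read off from the relations between these generators, and then $\psi$ can be read off from the remaining coefficients. Thus $\iota$ is an immersion. Its image $Y$ is smooth over $\bZ$, of relative dimension $d=\dim\bT+\dim\cN$.

Let $F'$ and $J'$ be the restrictions of $F$ and $J$ to $\cB^T$, taken modulo $\cE$. By Lemma \ref{lm:family} and the effect of twisting on $F$, the map $F'$ vanishes on $Y$.

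We claim that the kernel of the derivative $dF'_\pi$ has dimension at most $d$. By Lemma \ref{lm:F}(2), the matrix $u^{-1}dF'_{u\pi}$ is regular at $u=0$, with value $-J'$. By equivariance under $\rho$, its rank is independent of $u\neq0$. Hence the rank of $dF'_\pi$ is at least that of $J'$. Proposition \ref{prop:linear} gives $\dim\ker J'\le d$, as claimed.

We may therefore choose components of $F'$ that cut out, near $\pi$, a scheme smooth over $\bZ$ of relative dimension $d$. This scheme contains $Y$, so it equals $Y$ near $\pi$. Consequently $\cQ^T$ is the zero scheme of $F|_Y$ near $\pi$. By Lemma \ref{lm:family}, this zero scheme is $\iota(\bT\times\cM)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\phi\in\cM^\circ(K)$ lie over a rich configuration, and let $\chi$ be non-resonant. Then the map
\begin{equation}\label{eq:smooth}
\GL_n\times\bT\times\cM^\circ\longrightarrow\cQ,\qquad(g,\chi',\psi)\mapsto g\cdot\sfB^{\chi'}_\psi
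\end{equation}
is smooth at $(1,\chi,\phi)$. In particular, $\cQ$ at $\sfB^\chi_\phi$ has the singularity type of $\cI$ at the given configuration, and Theorem \ref{thm:A} holds.
\end{theorem}

\begin{proof}
The algebra $\sfB_\phi$ degenerates to the polynomial ring under $\rho$. So smoothness follows by composing the maps of Proposition \ref{prop:graded} and Theorem \ref{thm:twist}. The source of \eqref{eq:smooth} is smooth over $\cI$ by \eqref{eq:torsor}, which gives the equality of singularity types.

For Theorem \ref{thm:A}, realize the given singularity type by a rich configuration, using Theorem \ref{thm:mnev}. Lift it to $\phi\in\cM^\circ(K)$. The lattice $\Gamma$ has rank $2|S|+1\ge5$, so Lemma \ref{lm:exist} provides a normalized non-resonant $\chi$. By Lemma \ref{lm:regular}, the algebra $\sfA=\sfB_\phi^\chi$ is Calabi--Yau. It degenerates to a $q$-symmetric algebra as $\phi$ is scaled to zero, and then to the polynomial ring as $\chi$ moves to $1$.

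Finally, the image of the smooth locus of \eqref{eq:smooth} is an open neighbourhood of $\sfA$. By Lemma \ref{lm:regular}, all of its geometric points are quantum polynomial rings and noetherian domains.
\end{proof}

The statement on lifting in the introduction is the case of the singularity type $\Spec(\bZ/p^e)$.

\subsection{Proof of Proposition \ref{prop:linear}}\label{sec:linear}
We first record a rigidity property of the module $M$.

\begin{lemma}\label{lm:rigid}
Let $s\in S$, and let $X\in\End(M)$ have degree zero and commute with $\phi_{s'}$ for all $s'\ne s$. Then $X$ is a linear combination of the identity and $\Pi_s$. If $X$ also commutes with $\phi_s$, then it is a scalar.
\end{lemma}

\begin{proof}
The operator $X$ acts by a scalar on each $m_{p\ell}$. For $p\ne s$, the vector $v_p=\phi_p(m_{p0})$ is therefore an eigenvector of $X$. By (a), four of these vectors are in general position, so $X|_W$ is a scalar. Two nonzero summands of $M$ that are joined by some $\phi_{s'}$ with $s'\neq s$ now have the same eigenvalue. These operators connect all summands in the row or column $s$, and they connect all summands outside it. The operator $\phi_s$ joins these two classes.
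\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The degree of a monomial determines its number of letters from $M$. For each $s$, it also determines the total number of letters $a_s$ and $t_s$. Since the $\alpha_s$ and $\tau_s$ are linearly independent, $\xi(u,u')$ is a multiple of $uu'$ whenever $u,u'\in\{a_s,t_s\}_{s\in S}$. After subtracting some $\xi_\omega$, we may assume that these values are zero. The remaining values have the form
\begin{align*}
\xi(a_s,m)&=a_s\,X_sm+t_s\,\psi_sm,\\
\xi(t_s,m)&=t_s\,Y_sm+a_s\,\eta_sm,\\
\xi(m,m')&=\beta(m,m')\in S^2M.
\end{align*}
Here $X_s,Y_s,\psi_s,\eta_s\in\End(M)$ have degrees $0,0,\epsilon_s,-\epsilon_s$ respectively, and $\beta$ has degree zero. After subtracting $\pi_\psi$, we may assume that $\psi=0$. We shall subtract one more $\xi_\omega$ and show that what remains is zero.

\medskip\noindent\emph{Step 1: the operators $\eta_s$, $X_s$ and $Y_s$.}
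The coefficient of $a_s$ in $J(\xi)(a_s,m,m')$ gives
\[
\phi_sm'\cdot\eta_sm=\phi_sm\cdot\eta_sm'.
\]
If $m$ is homogeneous and $\eta_sm\ne0$, then $\phi_sm=0$ for degree reasons. Choosing $m'$ with $\phi_sm'\ne0$ gives a contradiction. Hence $\eta_s=0$.

Next, $J(\xi)(t_s,a_{s'},m)=t_st_{s'}[Y_s,\phi_{s'}]m$ for all $s,s'$. For $s\ne s'$, the coefficient of $a_st_{s'}$ in $J(\xi)(a_s,a_{s'},m)$ is $[X_s,\phi_{s'}]m$. These entries lie outside $\cE$, so they vanish. By Lemma \ref{lm:rigid}, $Y_s$ is a scalar, and $X_s$ is a scalar plus $\kappa_s\Pi_s$ for some $\kappa_s\in K$.

We remove the two scalars by subtracting a bivector $\xi_\omega$ whose only nonzero values on the basis of $\Gamma$ involve $\mu$. Thus $Y_s=0$ and $X_s=\kappa_s\Pi_s$. The coefficient of $t_s$ in $J(\xi)(a_s,m,m')$ now gives
\begin{equation}\label{eq:E}
\phi_s\beta(m,m')-\beta(\phi_sm,m')-\beta(m,\phi_sm')
=\kappa_s\big(\Pi_sm\cdot\phi_sm'-\phi_sm\cdot\Pi_sm'\big),
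\end{equation}
where $\phi_s$ acts on $S^2M$ as a derivation. In particular, if $p\in P$, $m\in R_p$, and $m'$ lies in a different row, then
\begin{equation}\label{eq:R}
\phi_p\beta(m,m')=\beta(\phi_pm,m').
\end{equation}
Note that $\phi_p:R_p\to R_0$ is injective. Hence so is $\phi_p:R_pR_{p'}\to R_0R_{p'}$, for $p'\in P\setminus\{p\}$.

\medskip\noindent\emph{Step 2: there are no crossed terms.}
Since $\beta$ has degree zero,
\[
\beta(M_{p\ell},M_{p'\ell'})\subset M_{p\ell}M_{p'\ell'}+M_{p\ell'}M_{p'\ell}.
\]
When $p\ne p'$ and $\ell\ne\ell'$, the two summands are different, and we write $\beta^\times$ for the component in the second one. We claim that $\beta^\times=0$.

Let $y\in M_{p'\ell'}$ with $p'\in P$ and $\ell'\in L^+$, and let $\ell\in L\setminus\{\ell'\}$. If $p\neq p'$ is a point off the line $\ell$, then $m_{0\ell}\in\phi_p(M_{p\ell})$. So \eqref{eq:R} gives
\[
\beta^\times(m_{0\ell},y)\in\phi_p(M_{p\ell'})\cdot M_{p'\ell}.
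\]
If $\ell'\in L$, then by (b) we may choose $p$ on $\ell'$, and the right side is zero. If $\ell'=0$, the right side is $v_p\cdot M_{p'\ell}$, and by (a) we may make two choices of $p$ with independent vectors $v_p$. In both cases $\beta^\times(m_{0\ell},y)=0$.

By \eqref{eq:R} and injectivity, $\beta^\times(M_{p\ell},y)=0$ for all $p\in P\setminus\{p'\}$. Of two distinct columns, at least one belongs to $L$. So by antisymmetry, $\beta^\times$ vanishes on any two rows indexed by $P$. Finally, for $\ell'\in L$ and $p\ne p'$, equation \eqref{eq:R} gives
\[
\beta^\times(v_p,y)=\phi_p\beta^\times(m_{p0},y)=0.
\]
These vectors $v_p$ span $W$, which proves the claim.

\medskip\noindent\emph{Step 3: $\beta(M,W)=0$.}
Let $y$ be one of the basis vectors $m_{p'\ell'}$. By Step 2, we have $\beta(w,y)=B_y(w)\,y$ for some $B_y\in\End(W)$. For $p\ne p'$, equation \eqref{eq:R} with $(m,m')=(m_{p0},y)$ shows that $v_p$ is an eigenvector of $B_y$. By (a), $B_y$ is a scalar $b_y$.

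For $y=m_{p0}$ and $w\in W$, equation \eqref{eq:R} with $(m,m')=(y,w)$ reads
\[
\beta(v_p,w)=-b_y\,v_pw.
\]
Taking $w=v_p$ gives $b_y=0$. Since the $v_p$ span $W$, it also follows that $\beta(W,W)=0$.

For $y=m_{0\ell}$, equation \eqref{eq:E} with $s=\ell$ and $m,m'\in W$ now reads
\[
b_y\,y\,\big(f_\ell(m')m-f_\ell(m)m'\big)=0,
\]
so $b_y=0$. For $y=m_{p\ell}$ with $p\in P$ and $\ell\in L$, equation \eqref{eq:R} with $(m,m')=(y,w)$ gives $b_y=b_{m_{0\ell}}=0$.

\medskip\noindent\emph{Step 4: the remaining terms.}
Take $s=\ell$ in \eqref{eq:E}, and choose $m'\in W$ with $f_\ell(m')=1$. By Step 3,
\[
\beta(m,m_{0\ell})=-\kappa_\ell\,\Pi_\ell m\cdot m_{0\ell}\qquad\text{for all }m\in M.
\]
Taking $m=m_{0\ell}$ gives $\kappa_\ell=0$, and hence $\beta(M,R_0)=0$. By \eqref{eq:R} and injectivity, $\beta(R_p,R_{p'})=0$ whenever $p\ne p'$.

It remains to treat two distinct basis vectors $m,m'$ in the same row $p\in P$. Write $\beta(m,m')=b\,mm'$. Comparing the coefficients of $m\cdot\phi_pm'$ in \eqref{eq:E} with $s=p$, we find that $b=\kappa_p$. By (c), there is a line $\ell$ that misses $p$. Equation \eqref{eq:E} with $s=\ell$ and $(m,m')=(m_{p0},m_{p\ell})$ then reads
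\[
\kappa_p\,c'_{p\ell}\,m_{p\ell}^2=0.
\]
Thus $\kappa_p=0$ and $\beta=0$, so that $\xi=0$.
\end{proof}

\section{Counting components}

In this section we work over $\bC$.

\begin{theorem}\label{thm:count}
Let $a\ge3$ and $n>2a$. The number of irreducible components of $\cQ_n$ that contain the polynomial ring is at least
\[
n^{-2a}\binom{a\binom a2}{n-2a}.
\]
For $a=\lfloor n/\log n\rfloor$, this number is $n^{(2-o(1))n}$.
\end{theorem}

\begin{proof}
Let $\Theta$ be a set of $n-2a$ triples $(i,j,k)$, where $1\le j<i\le a$ and $1\le k\le a$. Take generators $y_\theta$ for $\theta\in\Theta$, followed by $z_1,\dots,z_a$ and $u_1,\dots,u_a$. Let $\sfB_\Theta$ be the algebra in which the $y_\theta$ and $z_k$ are central and
\[
[u_i,u_j]=\sum_{k\,:\,(i,j,k)\in\Theta}y_{(i,j,k)}\,z_k,\qquad i>j.
\]
This is an iterated Ore extension, and it degenerates to the polynomial ring when the $y_\theta$ are rescaled. It is graded by the lattice $\Gamma$ with basis $|u_i|,|z_k|$, where
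\[
|y_{(i,j,k)}|=|u_i|+|u_j|-|z_k|.
\]
The $n$ generators have distinct degrees. Let $T_\Theta\subset\bD$ be the corresponding torus, and choose a non-resonant $\chi$.

Choose an irreducible component of $\cQ^{T_\Theta}$ through $\sfB_\Theta^\chi$, and a component $C_\Theta$ of $\cQ$ containing it. The former is stable under the connected groups $\bT$ and $\bD$. Hence $C_\Theta$ contains the polynomial ring.

Consider an algebra in $\cQ^{T_\Theta}\cap\cB$ in which all the terms $y_{(i,j,k)}z_k$ above have nonzero coefficients. We claim that $T_\Theta$ is a maximal torus in its group of graded automorphisms. Indeed, a torus containing $T_\Theta$ is diagonal, because the degrees of the generators are distinct. A diagonal automorphism must preserve these nonzero coefficients, so it lies in $T_\Theta$.

By Theorem \ref{thm:twist}, the $\GL_n$-translates of such algebras contain an open neighbourhood of $\sfB^\chi_\Theta$. Therefore the maximal torus of a general member of $C_\Theta$ is conjugate to $T_\Theta$.

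Suppose that $C_\Theta=C_{\Theta'}$. Then some automorphism of $\Gamma$ carries the $n$ degrees attached to $\Theta'$ to those attached to $\Theta$. Given $\Theta$, this automorphism determines $\Theta'$, and it is itself determined by the images of the $2a$ basis vectors. So at most $n^{2a}$ sets give the same component, which proves the bound. The asymptotic statement follows from the inequalities $(N/m)^m\le\binom Nm\le(eN/m)^m$.
\end{proof}

\section{Poisson structures on projective space}

We now work over $\bQ$, and $K$ has characteristic zero. Let $\cP\subset\cB$ be the scheme of quadratic Poisson structures, defined by $\Jac(\xi)=0$. Let $\cP_0\subset\cP$ be the subscheme of unimodular ones, defined by the vanishing of the divergence.

Projection identifies the divergence-free bivectors and trivectors of weight zero on affine space with the global bivectors and trivectors on $\bP^{n-1}$. The Schouten bracket of divergence-free polyvectors is divergence-free. Hence $\cP_0$ is the scheme of Poisson structures on $\bP^{n-1}$; compare \cite{Pol,Pym}.

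\begin{theorem}\label{thm:poisson}
Every singularity type of finite type over $\bQ$ occurs on $\cP_0$ for some $n$.
\end{theorem}

\begin{proof}
Realize the singularity type by a rich configuration, and keep the notation of Section \ref{sec:config}. Put $\mathfrak t=\Hom(\wedge^2\Gamma,\mathbb{G}_a)$. The analogue of twisting is the translation $\xi\mapsto\xi+\xi_\omega$ for $\omega\in\mathfrak t$, which preserves the restriction of $\Jac$ to $\cB^T$.

Call $\omega$ non-resonant if it satisfies Definition \ref{def:nonres} with the condition $\omega(|x_h|,\gamma)\ne0$. The proof of Lemma \ref{lm:exist} gives a non-resonant $\omega$ with $\omega(\sigma,-)=0$.

By \cite[Lemma 3.2]{MPS}, the Poisson cohomology of $\xi_\omega$ vanishes in every weight $\mathbf w$ for which some $h$ has $w_h\geq0$ and $\sum_j\omega(|x_h|,|x_j|)w_j\neq0$. This replaces Lemma \ref{lm:weights}. The proof of Theorem \ref{thm:twist}, with $\cB$ in place of $\mathrm{Gr}$, then shows that $\GL_n\times\cP^T\to\cP$ is smooth at $(1,\xi_\omega+\pi_\phi)$.

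The proof of Proposition \ref{prop:graded} also applies, with $\Jac$ in place of $F$. In this case the bound on the kernel of the derivative is Proposition \ref{prop:linear} itself. We conclude that the map
\[
\GL_n\times\mathfrak t\times\cM^\circ\longrightarrow\cP,\qquad(g,\omega',\psi)\mapsto g\cdot(\xi_{\omega'}+\pi_\psi)
\]
is smooth at $(1,\omega,\phi)$.

The bivector $\pi_\psi$ is divergence-free, since each $\psi_s$ has trace zero. Up to sign, the divergence of $\xi_{\omega'}$ is the vector field $x_i\mapsto\omega'(|x_i|,\sigma)\,x_i$. So the preimage of $\cP_0$ is $\GL_n\times\mathfrak t_0\times\cM^\circ$, where $\mathfrak t_0$ is the linear subspace on which $\omega'(\sigma,-)=0$. This scheme is smooth over $\cI$, and by base change it is smooth over $\cP_0$ at $(1,\omega,\phi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Artin and W.~Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. \textbf{66} (1987), 171--216.

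\bibitem{AST} M.~Artin, W.~Schelter and J.~Tate, \emph{Quantum deformations of $\mathrm{GL}_n$}, Comm. Pure Appl. Math. \textbf{44} (1991), 879--895.

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem{Dr} V.~Drinfeld, \emph{On quadratic commutation relations in the quasiclassical case}, Selecta Math. Soviet. \textbf{11} (1992), 317--326.

\bibitem{FO} B.~Feigin and A.~Odesskii, \emph{Sklyanin's elliptic algebras}, Funct. Anal. Appl. \textbf{23} (1989), 207--214.

\bibitem{Jel} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.

\bibitem{Laf} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

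\bibitem{LV} S.~H.~Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, A Celebration of Algebraic Geometry, Clay Math. Proc. 18, Amer. Math. Soc., 2013, 457--468.

\bibitem{MPS} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.

\bibitem{Payne} S.~Payne, \emph{Moduli of toric vector bundles}, Compos. Math. \textbf{144} (2008), 1199--1213.

\bibitem{Pol} A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. \textbf{84} (1997), 1413--1444.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Pym} B.~Pym, \emph{Quantum deformations of projective three-space}, Adv. Math. \textbf{281} (2015), 1216--1241.

\bibitem{RRZ} M.~Reyes, D.~Rogalski and J.~J.~Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014), 308--354.

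\bibitem{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Four} \emph{A classification of four-dimensional Koszul Artin--Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues}, preprint, arXiv:2612.06596.

\end{thebibliography}

\end{document}
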